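\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ddef}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\st}{\,|\,}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The Full Set of Goto Numbers]{The Full Set of Goto Numbers of a Numerical Semigroup Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bryant's formula for the Goto numbers of the monomial parameter ideals of $k[[S]]$ is extended to every parameter ideal. The possible sets of Goto numbers, together with their dependence on the field $k$, are then classified up to translation. Every finite nonempty set occurs, and the presence of each element other than the least can be made equivalent to the solvability in $k$ of any prescribed system of polynomial equations over $\Z$. The maximal Goto number depends on $k$ even for Gorenstein rings. Nevertheless it always agrees with $f/e$ up to a factor of order $\log\log e$, where $f$ is the Frobenius number and $e$ is the multiplicity.
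\end{abstract}
\maketitle

\section{Introduction}

Let $Q$ be a parameter ideal of a Noetherian local ring $(R,m)$ of positive dimension. The quasi-socle ideals $Q:m^n$ increase from $Q$ to $R$. They have been studied chiefly in the range where they are integral over $Q$, for instance by \citet{W} in dimension at least two and by \citet{GKM} in Gorenstein numerical semigroup rings. \citet{HS} gave a name to the end of this range.

\begin{ddef}
The {\em Goto number} of $Q$ is $g(Q)=\max\{n\st Q:m^n\subset\overline Q\}$, where $\overline Q$ is the integral closure of $Q$. The set of Goto numbers of all parameter ideals of $R$ is denoted by $\G(R)$.
\end{ddef}

Let $R=k[[S]]\subset k[[x]]$, where $S$ is a numerical semigroup with multiplicity $e$, embedding dimension $\nu\ge2$ and Frobenius number $f$. \citet[Theorem 2.4]{B} expressed the Goto number of each monomial parameter ideal in terms of $S$. Less is known about the other parameter ideals. The minimum $\tau$ of $\G(R)$ is attained by a monomial ideal, but the maximum $\mu$ need not be, and Bryant proved that $\mu\le\lceil f/e\rceil$ \citep[Theorem 4.1, Example 4.4, Theorem 4.7]{HS}. The general lower bound in \citep[Section 2]{B} is $\lceil f/a_\nu\rceil$, where $a_\nu$ is the largest generator. Subsequent work treats certain parameter ideals when the associated graded ring is Gorenstein \citep{GKPT}, and rings of dimension at least two \citep{WY,A}. The subject of this paper is the whole set $\G(k[[S]])$.

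In Section 2 the hypothesis that $Q$ is monomial is removed from Bryant's theorem (Theorem \ref{formula}). It follows that there are finite systems $X_1,\dots,X_N$ of polynomial equations over $\Z$ such that, for every field $k$,
\begin{equation}\label{shape}
\G(k[[S]])=\{\tau\}\cup\{\tau+i\st X_i\text{ has a solution in }k\}.
\end{equation}

Section 3 shows that Bryant's upper bound is always close to the truth. By Theorem \ref{max},
$$\frac{f}{2Le}-2<\mu\le\left\lceil\frac fe\right\rceil,\qquad L=\min\{1+\log_2\log_2e,\ 3+\log_2(\nu-1)\}.$$
The lower bound is achieved by a binomial ideal. No bound of this kind holds for monomial ideals (Example \ref{far}).

The main result is Theorem \ref{main} in Section 4. It states that, up to translation, \eqref{shape} is the only restriction. For any systems $X_1,\dots,X_N$ and any $\tau\ge3N+5$ there is a semigroup satisfying \eqref{shape} over every field, and all of its monomial parameter ideals have Goto number $\tau$. In particular, $\G(k[[S]])$ and $\mu$ cannot be described in terms of $S$ alone.

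In the last section an arbitrary system is encoded in the maximal Goto number of a Gorenstein numerical semigroup ring (Theorem \ref{sym}). As a consequence, computing $\mu$ over $\Q$ is equivalent to Hilbert's tenth problem over $\Q$.

\section{The Goto Number of an Arbitrary Parameter Ideal}

Let $S=\langle a_1,\dots,a_\nu\rangle$, minimally generated with $e=a_1<\dots<a_\nu$ and $\nu\ge 2$. Let $R=k[[S]]$, with maximal ideal $m$, integral closure $V=k[[x]]$ and conductor $C=x^{f+1}V$. Put $M=S\setminus\{0\}$, and let $nM$ be the set of sums of $n$ elements of $M$, with $0M=S$. For $w\in S$, $\ord(w)$ is the largest $n$ with $w\in nM$.

For a Laurent series $z$ we write $[x^i]z$ for its coefficients, $\supp(z)$ for the set of exponents that occur in it, and $v(z)$ for the least of these. For $u\in M$ let $\A(u)=\{\alpha\in\{1,\dots,e\}\st u-\alpha\in S\}$. We extend Bryant's Goto vector $(\sigma(1),\dots,\sigma(e))$ to all integers $j$ by
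$$\sigma(j)=\max\{\ord(w)\st w\in S,\ w-j\notin S\},$$
with $\sigma(j)=-1$ if there is no such $w$. For $n\ge0$ let
$$D_n=\{i\in\Z\st\sigma(-i)\ge n\}=\{i\in\Z\st i+w\notin S\text{ for some }w\in nM\}.$$
Every element of $D_n$ is at most $f$. Finally let $\omega$ be the fractional ideal generated by the $x^{f-j}$ with $j\in\Z\setminus S$. It is a canonical ideal, so $\omega:\omega=R$ and $\omega:(\omega:I)=I$ for every nonzero fractional ideal $I$ \citep{HK,J}.

\begin{thm}\label{formula}
Let $0\ne q\in m$ and $u=v(q)$. The following four integers coincide.
\begin{enumerate}
\item $g(qR)$.
\item $\min_y\max\{\sigma(-i)\st i\in\supp(y/q)\}$, where $y$ ranges over the elements of $R$ with $u-e\le v(y)<u$.
\item The largest $n$ for which the rank of the finite matrix
$$\big([x^{i-s}]q^{-1}\big),\qquad i\in D_n\cap[-e,f],\quad s\in S\cap[u-e,u+f],$$
drops by $\#\A(u)$ when the columns with $s<u$ are deleted.
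\item The largest $n$ for which $C\subset(m^n+qR)\omega$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\overline{qR}=qV\cap R$, we have $g(qR)<n$ if and only if some $y\in R$ satisfies $v(y)<u$ and $(y/q)m^n\subset R$. After multiplying $y$ by a power of $x^e$ we may assume $v(y)\ge u-e$. The ideal $m^n$ is generated by the $x^w$ with $w\in nM$. Therefore
\begin{equation}\label{test}
\begin{split}
g(qR)<n\iff{}&\text{there is }y\in R\text{ with }u-e\le v(y)<u\\
&\text{and }\supp(y/q)\cap D_n=\emptyset.
\end{split}
\end{equation}
This gives (1) = (2).

Terms of $y$ with exponent above $u+f$ play no role in \eqref{test}. Thus $g(qR)\ge n$ if and only if every vector in the kernel of the matrix vanishes in the $\#\A(u)$ coordinates $s<u$. This gives (1) = (3).

Put $I=m^n+qR$. The first sentence of the proof says that $g(qR)\ge n$ if and only if $R:I\subset V$, the colon being taken in $k((x))$. Now $R:I=\omega:I\omega$ and $\omega:V=C$. By duality the inclusion is equivalent to $C\subset I\omega$, which gives (1) = (4).
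\end{proof}

\begin{rmk}\label{mono}
The least exponent of $y/q$ is $-\alpha$ with $\alpha\in\A(u)$, so
$$g(qR)\ge\min\{\sigma(\alpha)\st\alpha\in\A(u)\}.$$
For $q=x^u$ we may take $y=x^{u-\alpha}$, and equality holds. This recovers \citep[Theorem 2.4]{B} and \citep[Proposition 4.5]{HS}. The reduction to $v(y)\ge u-e$ is taken from Bryant's proof. For $R$ Gorenstein and $q\in C$, formula (4) is in \citep[Section 3]{HS}.
\end{rmk}

From now on a {\em system} is a finite system of polynomial equations with integer coefficients. We put $\tau=\min\{\sigma(1),\dots,\sigma(e)\}$.

\begin{cor}\label{dioph}
The set $\G(k[[S]])$ is contained in $\{\sigma(j)\st -f\le j\le e\}$ and has least element $\tau$. From $S$ one can construct systems $X_1,\dots,X_N$ such that \eqref{shape} holds for every field $k$.
\end{cor}

\begin{proof}
The containment follows from Theorem \ref{formula}(2), and $g(qR)\ge\tau$ by Remark \ref{mono}. If $v(q)>f+e$, then $y=x^{-\alpha}q$ lies in $R$ for $1\le\alpha\le e$, so $g(qR)=\tau$.

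Finitely many values of $v(q)$ remain. For each of them normalize the leading coefficient of $q$ to be $1$. By Theorem \ref{formula}(3), the statement $g(qR)=\tau+i$ is a Boolean combination of polynomial equations over $\Z$ in finitely many coefficients of $q$. An inequation $F\ne0$ can be replaced by $FY=1$ with a new unknown $Y$, and a disjunction of two systems by the pairwise products of their equations. This produces $X_i$.
\end{proof}

\section{The Maximal Goto Number of a Numerical Semigroup Ring}

Let $\mu=\max\G(R)$, and let $\rho$ be the largest Goto number of a monomial parameter ideal. \citet[Section 3]{HS} used two-term parameters to obtain large Goto numbers in nonreduced rings. In a semigroup ring the two terms can be chosen as follows.

\begin{lem}\label{binom}
Let $n$ and $\delta$ be positive integers such that $s+\delta\notin S$ for every $s\in S$ with $s<ne$. Let $u$ be the least element of $S$ with $u+\delta\in S$. Then $g((x^u+x^{u+\delta})R)\ge n$.
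\end{lem}

\begin{proof}
Put $q=x^u+x^{u+\delta}$. If $g(qR)<n$, there is a series $z$ with $v(z)=-\alpha<0$ such that $zq$ and $zx^{ne}$ lie in $R$. Then $ne-\alpha\in S$, so $ne-\alpha+\delta\notin S$, and hence $[x^{\delta-\alpha}]z=0$. It follows that the coefficients of $zq$ at $u-\alpha$ and at $u-\alpha+\delta$ both equal $[x^{-\alpha}]z\ne0$. Both exponents therefore lie in $S$, contrary to the choice of $u$.
\end{proof}

To find $\delta$ we iterate Ruzsa's triangle inequality, as in the proof of the lower bound in \citep[Theorem 2.3]{R}.

\begin{thm}\label{max}
Let $L=\min\{1+\log_2\log_2e,\ 3+\log_2(\nu-1)\}$. Let $\beta$ be the largest Goto number of an ideal $(x^u+x^{u'})R$ with $u<u'$ in $M$. Over every field,
$$\frac{f}{2Le}-2<\beta\le\mu\le\left\lceil\frac fe\right\rceil\qquad\text{and}\qquad\beta\ge\left\lfloor\frac{f}{\nu e}\right\rfloor.$$
\end{thm}

\begin{proof}
The upper bound is Bryant's. It also follows from Corollary \ref{dioph}, since $\sigma(j)\le(f+e)/e$ for $j\le e$ and $e$ does not divide $f$.

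Put $h=\beta+2$. For $j\ge0$ let $B_j\subset\Z/e\Z$ be the set of residues of the elements of $S$ that are at most $jhe$, and let $\varphi_j=\#B_j/e$. The hypothesis of Lemma \ref{binom} fails for $n=\beta+1$ and every $\delta$ with $1\le\delta\le e$. So each residue $\delta$ can be written as $b_\delta-b'_\delta$ with $b_\delta,b'_\delta\in B_1$. The map $(\delta,b)\mapsto(b_\delta+b,\,b'_\delta+b)$ embeds $\Z/e\Z\times B_j$ in $B_{j+1}\times B_{j+1}$. Hence
$$\varphi_j\le\varphi_{j+1}^2.$$

Let $l=\lfloor f/(2he)\rfloor$. If $s,s'\in S$ are at most $lhe$ and $s+s'\equiv f\pmod e$, then $f\in S$, which is false. Thus $B_l$ and $f-B_l$ are disjoint, and $\varphi_l\le1/2$. Consequently $\varphi_j\le2^{-2^{l-j}}$ for $0\le j\le l$. Since $\varphi_0=1/e$, we get $l\le\log_2\log_2e$.

Every $s\in S$ is the sum of twice an element of $S$ and a subset of the generators. Therefore $\varphi_2\le2^{\nu-1}\varphi_1\le2^{\nu-1}\varphi_2^2$, that is, $\varphi_2\ge2^{1-\nu}$. If $l\ge2$ this gives $2^{l-2}\le\nu-1$. In all cases $l+1\le L$, and so $f/e<2h(l+1)\le2L(\beta+2)$.

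For the last inequality let $n=\lfloor f/(\nu e)\rfloor$, which we may assume is positive. Put $w=\sum_i\lfloor(ne-1)/a_i\rfloor a_i$, so that $w<f$. If $s\in S$ and $s<ne$, then $w-s\in S$, and hence $s+(f-w)\notin S$. Apply Lemma \ref{binom} with $\delta=f-w$.
\end{proof}

\begin{ex}\label{far}
Let $e=4n$ and $S=\{0\}\cup\{je+i\st |i|<j\}$. Elements of $rM$ have the form $je+i$ with $|i|\le j-r$. Hence $\sigma(1)\le1$, $\sigma(e)\le1$ and $\sigma(e-1)\le2$. Every $\A(u)$ contains one of $1$, $e-1$, $e$, so $\rho\le2$.

On the other hand, each element of $S$ below $ne+3n$ is congruent modulo $4n$ to some $i$ with $|i|<n$. Lemma \ref{binom} applies with $\delta=2n$ and gives $\mu\ge n$.
\end{ex}

\section{The Sets That Occur as Sets of Goto Numbers}

We now prove the converse of Corollary \ref{dioph} up to translation. Two lemmas convert systems into vanishing conditions on power series. The first step, breaking a system into single additions and multiplications, is the usual one in universality theorems such as that of \citet{M}.

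\begin{lem}\label{encode}
From a system $X$ one can construct an integer $n\ge2$ and subsets $A_j,Z_j$ of $\{0,\dots,2n\}$ for $2\le j\le J$, with $0\in A_j$, such that the following are equivalent for every field $k$.
\begin{enumerate}
\item $X$ has a solution in $k$.
\item There are a series $\zeta=\sum\zeta_it^i\in k[[t]]$ with $\zeta_0=\dots=\zeta_n=1$, and polynomials $F_j$ supported on $A_j$, such that $F_j(0)\ne0$ and $[t^z]F_j\zeta=0$ for all $j$ and all $z\in Z_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\xi_i=\zeta_{n+i}$ for $0\le i\le n$, so that $\xi_0=1$. For each pair $(A,Z)$ below, a polynomial $F$ as in (2) exists exactly when the stated relation holds.
$$\begin{array}{l|l|l}
\text{relation}&A&Z\\ \hline
\xi_i=0&\{0\}&\{n+i\}\\
\xi_i=\xi_j\quad(i<j)&\{0,j-i\}&\{j-i,\ n+j\}\\
\xi_{i+j}=\xi_i\xi_j\quad(i,j>0)&\{0,i\}&\{n+i,\ n+i+j\}\\
\xi_i=\xi_{i+1}+\xi_{i+2}&\{0,1,2\}&\{n+1,\ n+2,\ n+i+2\}
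\end{array}$$
The last row presupposes $\xi_1=0$ and $\xi_2=1$, which we impose using the first two rows. To check the table, normalize $F(0)=1$. The conditions other than the last one in each row force $F$ to be $1$, $1-t^{j-i}$, $1-\xi_it^i$ and $1+t-t^2$, respectively. The last condition is then the relation.

By adding unknowns we may assume that $X$ has unknowns $y_1,\dots,y_r$ and equations of the forms $y_a=1$, $y_a=y_b+y_c$ and $y_a=y_by_c$. Represent $y_a$ by $\xi_{a+2}$. An equation of the first form becomes $\xi_0=\xi_{a+2}$. If the $l$-th equation has one of the other forms, put $i=4^l(r+2)$. Use the second row to copy $(y_a,y_b,y_c)$ to $(\xi_i,\xi_{i+1},\xi_{i+2})$ for a sum, or to $(\xi_{2i+1},\xi_i,\xi_{i+1})$ for a product, and impose the corresponding relation. Different equations use disjoint positions for their copies. Take $n$ larger than every index used.
\end{proof}

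For a finite set $P$ of positive integers, let $k^P$ denote the space of polynomials in $t$ supported on $P$.

\begin{ddef}
Let $P,E,K$ be finite sets of positive integers. A pair $(\eps,\theta)\in(1+k^P)\times k^E$ {\em obstructs} $K$ if there is no $(\eta,\pi)\in(1+k^E)\times k^P$ such that
$$[t^\kappa]\,\frac{\eta\eps-\pi\theta}{\eps^2}=0\quad\text{for all }\kappa\in K.$$
\end{ddef}

If $(\eps,\theta)$ obstructs $K$, then so does $(\eps,0)$, as one sees by taking $\pi=0$. The pair $(1,0)$ obstructs no set.

\begin{lem}\label{gadget}
From systems $X_1,\dots,X_N$ one can construct finite nonempty sets $P,E,K_1,\dots,K_N$ of positive integers with the following properties over every field.
\begin{enumerate}
\item A pair that obstructs a union of some of the $K_i$ obstructs one of them.
\item If a pair obstructs $K_i$, then $X_i$ has a solution.
\item If $X_i$ has a solution, then some pair $(\eps,0)$ obstructs $K_i$ and no $K_j$ with $j\ne i$.
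\end{enumerate}
\end{lem}

\begin{proof}
We first work with sets of Laurent monomials in several variables, for which the definition has the same meaning. Take one system $X$ and the data of Lemma \ref{encode}. Put $A_0=A_1=\{0\}$ and $Z_0=Z_1=\emptyset$. With variables $t,U,W$, let $w_j=tW^jU^{1-j}$ and
\begin{align*}
P&=\{U,W,t,t^{n+1},\dots,t^{2n}\},\\
K&=\{U^2\}\cup\{w_jt^{-i}\st0\le j\le J,\ i\in A_j\},\\
E&=\{U\}\cup\{w_j/U\st0\le j<J\}\cup\{w_jt^{-z}\st0\le j\le J,\ z\in Z_j\}.
\end{align*}
Write $\eps=1-aU-bt-cW-\cdots$, and let $\zeta(t)$ be obtained from $1/\eps$ by setting $U=W=0$. By linear algebra, $(\eps,0)$ obstructs $K$ if and only if there are scalars $\lambda(\kappa)$ with
$$\sum_{\kappa\in K}\lambda(\kappa)\,[\kappa/r]\eps^{-1}=0\quad(r\in E),\qquad\sum_{\kappa\in K}\lambda(\kappa)\,[\kappa]\eps^{-1}\ne0.$$
Monomials with a negative exponent do not occur in $1/\eps$. So with $F_j=\sum_{i\in A_j}\lambda(w_jt^{-i})t^i$, the equations for the three parts of $E$ read
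\begin{gather*}
a\lambda(U^2)+b\lambda(w_0)=0,\qquad a\lambda(w_j)+c\lambda(w_{j+1})=0\quad(0\le j<J),\\
[t^z]F_j\zeta=0\quad(z\in Z_j).
\end{gather*}
Given these equations, the sum required to be nonzero is
$$a^2\lambda(U^2)+2ab\lambda(w_0)+2bc\lambda(w_1)=a^2\lambda(U^2).$$

If it is nonzero, then $b\ne0$ and all $F_j(0)=\lambda(w_j)$ are nonzero. Since $\zeta\equiv1/(1-bt)$ modulo $t^{n+1}$, replacing $t$ by $t/b$ gives condition (2) of Lemma \ref{encode}. Conversely, suppose that condition holds. Let $\eps+U+W$ be the truncation of $1/\zeta$ in degree $2n$, scale $F_j$ so that $F_j(0)=(-1)^j$ (with $F_0=1$, $F_1=-1$), and put $\lambda(U^2)=-1$. All the requirements are then met. Hence some pair obstructs $K$ if and only if $X$ has a solution, and in that case we may take $\theta=0$.

Carry this out for each $X_i$ with its own three variables, obtaining $P_i,E_i,K_i$. Put $P=\bigcup P_i$ and $E=\bigcup E_i$. Give the variables positive real weights, linearly independent over $\Q$, such that $2n\,\mathrm{wt}(t)<\mathrm{wt}(U)<\mathrm{wt}(W)$ in each triple. Then every monomial in $P$, $E$ and the $K_i$ has positive weight.

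Each term in the expansion of $(\eta\eps-\pi\theta)/\eps^2$ comes from a product $rp_1\cdots p_l$ with $r\in E\cup\{1\}$ and $p_1,\dots,p_l\in P$. If this product lies in $K_i$, its part in the $j$-th triple has weight zero for $j\ne i$, so no factor lies in $P_j\cup E_j$. Thus the conditions for $K_i$ involve only the coefficients of $\eps,\theta,\eta,\pi$ on $P_i$ and $E_i$. Solutions for different $i$ can therefore be combined. This proves (1), and reduces (2) and (3) to the case of one system.

Finally, replace each variable by a power of a single variable, with integer exponents nearly proportional to the weights. Only finitely many products $rp_1\cdots p_l$ have weight below any given bound. So a close enough approximation keeps the elements of $P\cup E\cup\bigcup K_i$ positive and distinct, and creates no new equality between such a product and an element of a $K_i$. Suitable exponents can be found by search.
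\end{proof}

\begin{thm}\label{main}
Let $X_1,\dots,X_N$ be systems, $N\ge1$, and let $\tau\ge3N+5$. One can construct a numerical semigroup $S$ such that for every field $k$,
\begin{enumerate}
\item every monomial parameter ideal of $k[[S]]$ has Goto number $\tau$, and
\item $\G(k[[S]])=\{\tau\}\cup\{\tau+i\st X_i\text{ has a solution in }k\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Take the sets of Lemma \ref{gadget}. Let $K=\bigcup K_i$ and $\Lambda=\max(P\cup E\cup K)$. Put
$$H=\tau-N-2,\qquad h=2(\tau+N),\qquad a=2+h^2\textstyle\sum_i\#K_i.$$
Note that $2H\ge\tau+N+1$ and $H\ge N+2$. For an integer $d$ put
$$c=ahd,\qquad e=(\Lambda+1)c,\qquad b=H(e+d),\qquad u=b+d-1,$$
and fix $d\ge3$ so large that $(N+1)e\le(d-1)^2$. Let $Y$ consist of the following integers.
\begin{itemize}
\item[(a)] $b+jhd$ for $1\le j<a$
\item[(b)] $b+rc$ for $r\in E$
\item[(c)] $(H+1)e+\kappa c+ld$ for $\kappa\in K$ and $0\le l\le H$
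\item[(d)] $u+pc$ for $p\in P\cup\{0\}$
\end{itemize}
The least of these is $u$. Those of types (a), (b) and (d) lie strictly between $He$ and $(H+1)e$, as does $b+c$. Define
\begin{align*}
S_0&=\langle e,e+d\rangle=\{je+ld\st0\le l\le j\},\\
\Gamma&=\{(\tau+i)e+\kappa c-d+1\st1\le i\le N,\ \kappa\in K_i\},\\
S&=S_0\cup(Y+S_0)\cup\{s\ge\tau e\st s\notin\Gamma-S_0\}.
\end{align*}
The set $S$ is stable under adding $S_0$. The sum of two elements of $S\setminus S_0$ exceeds $2He\ge(\tau+N+1)e>\max\Gamma$. So $S$ is a numerical semigroup, and its multiplicity is $e$. Modulo $d$, the elements of $S_0\cup(Y+S_0)$ are $0$ or $-1$ and those of $\Gamma$ are $1$. Hence $\Gamma\cap S=\emptyset$.

We show that $g(qR)=\tau$ unless $v(q)=u$, and that for $v(q)=u$ the Goto number records which $K_i$ are obstructed.

\smallskip
{\em Step 1: every Goto number is at least $\tau$.} Both $e$ and $c$ are multiples of $hd$. Inspection of $S_0$ and $Y$ shows that each $s\in S$ with $s<\tau e$ satisfies
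\begin{equation}\label{res}
s\equiv ld\ \text{ or }\ s\equiv(l+1)d-1\pmod{hd}\quad\text{for some }0\le l<\tau.
\end{equation}
Let $1\le\alpha\le e$. If $\alpha\le\tau d$, then $\tau e-\alpha\notin S$ by \eqref{res}. If $\alpha>\tau d$, the $\tau+1$ integers $\tau e+ld-\alpha$ with $0\le l\le\tau$ are less than $\tau e$, congruent modulo $d$, and distinct modulo $hd$. By \eqref{res} one of them is not in $S$. As $\tau e+ld\in\tau M$, in both cases $\sigma(\alpha)\ge\tau$. Now use Remark \ref{mono}.

\smallskip
{\em Step 2: the sets $D_n$.} We claim that for $n>\tau$, an integer $z\ge-e$ lies in $D_n$ if and only if
\begin{equation}\label{forb}
z=\gamma-je-ld\quad\text{with }\gamma\in\Gamma,\ j\ge n,\ 0\le l\le j.
\end{equation}
Such integers lie in $D_n$ because $\Gamma\cap S=\emptyset$. Conversely, let $z+w\notin S$ with $w\in nM$. Then $z+w\ge\tau e$, so $z+w\in\Gamma-S_0$, and $w<(\tau+N+2)e$. A summand of $w$ outside $S_0$ would give $w>(H+\tau)e\ge(\tau+N+2)e$. So all $n$ summands lie in $S_0$, and \eqref{forb} follows.

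In particular, the elements of $D_{\tau+1}$ that are at least $-e$ are less than $Ne$ and congruent to $1$ modulo $d$. They have $j\le\tau+N+1$ in \eqref{forb}, so there are at most $(N+1)(\tau+N+2)\#\Gamma\le a-2$ of them.

\smallskip
{\em Step 3: if $v(q)\ne u$, then $g(qR)=\tau$.} We apply \eqref{test} with $n=\tau+1$. Suppose first that $v(q)\ge b+c$. Adding multiples of $e$ to the integers of type (a) gives $a-1$ distinct elements of $S$ in $[v(q)-e,v(q))$. Some nonzero linear combination $y$ of the corresponding monomials satisfies the at most $a-2$ linear conditions in \eqref{test}.

Now suppose that $v(q)<b+c$. Since $v(q)\ne u$, it is divisible by $d$. Take $y=x^s$, where $s$ is the multiple of $e$ in $[v(q)-e,v(q))$. An exponent of $y/q$ below $Ne$ has the form
$$s-v(q)+\sum_i(s_i-v(q)),\qquad s_i\in\supp(q),\quad s_i>v(q),$$
where the sum is less than $(N+1)e$. Thus each $s_i<(H+N+2)e=\tau e$, and each difference $s_i-v(q)$ is $0$ or $-1$ modulo $d$. A difference of the second kind is at least $d-1$, so there are at most $d-2$ of them. The exponent is therefore not $1$ modulo $d$, and \eqref{test} holds.

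\smallskip
{\em Step 4: the case $v(q)=u$.} Normalize $[x^u]q=1$ and put
$$\eps=1+\sum_{p\in P}([x^{u+pc}]q)\,t^p,\qquad\theta=\sum_{r\in E}([x^{b+rc}]q)\,t^r.$$
We claim that for $1\le i\le N+1$,
\begin{equation}\label{key}
g(qR)<\tau+i\iff(\eps,\theta)\text{ does not obstruct }K_i\cup\dots\cup K_N.
\end{equation}

Let $y\in R$ with $u-e\le v(y)<u$. This means that $v(y)=He+ld$ for some $0\le l\le H$. By \eqref{forb}, the condition in \eqref{test} for $n=\tau+i$ is that $x^uy/q$ has coefficient zero at
\begin{equation}\label{pos}
(H+j)e+\kappa c+ld
\end{equation}
whenever $\kappa\in K_{i'}$, $0\le j\le i'-i$ and $H-(\tau+i'-j)\le l\le H$. Positions with $j<0$ have been omitted because they are below $He$. The positions \eqref{pos} are multiples of $d$ below $(H+N)e$.

Terms of $y$ and $q$ with exponent at least $\tau e$ do not affect these positions. Split the remaining terms as $y_0+y_1$ and $q_0+q_1$, where the subscripts $0$ and $1$ indicate exponents congruent to $0$ and $-1$ modulo $d$. The exponents of $q_0/q_1$ are $1$ modulo $d$, and they are at least $d+1$ because $u+1=b+d\notin S$. Expand $1/(q_0+q_1)$ in powers of $q_0/q_1$. The $d$-th and higher powers have no exponents below $Ne$ and can be ignored. Comparing residues modulo $d$, we find that at the positions \eqref{pos} the series $x^uy/q$ agrees with
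$$\Xi=x^u\,\frac{y_0q_1-y_1q_0}{q_1^2}.$$
There are three kinds of positions to consider.

First let $l<0$. The exponents of $y_1/x^u$ and $q_1/x^u$ lie in the monoid $\langle c,e,e+d\rangle$. So an exponent of $\Xi$ below $(H+N)e$ is an exponent of $y_0$ or $q_0$ plus an element of this monoid below $Ne$. By \eqref{res} it is congruent modulo $hd$ to $l'd$ with $0\le l'<\tau+N=h/2$. Since $-h/2\le l<0$, the condition at \eqref{pos} holds automatically.

Next let $l\ge0$ and $j\ge1$. These positions belong to $S$ by (c). Adding a multiple of $x^s$ to $y$ changes $[x^s](x^uy/q)$ arbitrarily and leaves the lower coefficients alone. So these conditions can be met one at a time in increasing order, without changing $y$ modulo $x^{(H+1)e}$.

It remains to treat $j=0$ and $0\le l\le H$, with $\kappa\in K_i\cup\dots\cup K_N$. Subtracting a scalar multiple of $q$ from $y$ changes neither $v(y)$ nor the conditions. So we may assume $y_1\equiv x^u\pi(x^c)$ modulo $x^{u+e}$, with $\pi\in k^P$. Then
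$$\Xi\equiv\frac{y_0}{\eps(x^c)}-\frac{\pi(x^c)\,q_0}{\eps(x^c)^2}\pmod{x^{(H+1)e}}.$$
Exponents of type (a) are not congruent to $ld$ modulo $c$ and make no contribution. Put $\eta=[x^b]y+\sum_{r\in E}([x^{b+rc}]y)\,t^r$. The conditions become
$$[t^\kappa]\,\frac{\eta\eps-\pi\theta}{\eps^2}=0\quad(l=H),\qquad\big([x^{He+ld}]y\big)\big([t^\kappa]\eps^{-1}\big)=0\quad(0\le l<H).$$

Suppose they hold. If $[x^b]y\ne0$, we divide by this coefficient and see that there is no obstruction. Otherwise $[x^{He+ld}]y\ne0$ for some $l<H$, and $(\eta,\pi)=(1,0)$ shows that there is no obstruction. Conversely, if $(\eta,\pi)$ shows that there is no obstruction, then $y=x^b\eta(x^c)+x^u\pi(x^c)$ satisfies these conditions. This proves \eqref{key}.

By Step 1, \eqref{key} and Lemma \ref{gadget}(1), $g(qR)-\tau$ is the largest $i$ such that $(\eps,\theta)$ obstructs $K_i$, or $0$ if there is none. Every pair $(\eps,0)$ arises, from $q=x^u\eps(x^c)$. The monomial $x^u$ gives the pair $(1,0)$. The theorem now follows from Step 3 and parts (2) and (3) of Lemma \ref{gadget}.
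\end{proof}

\begin{cor}\
\begin{enumerate}
\item For every finite nonempty set $G$ of integers, there are a translate $G'$ of $G$ and a semigroup $S$ with $\G(k[[S]])=G'$ for all fields $k$.
\item For every $N$ there is a semigroup whose maximal Goto numbers over $\mathbb C$ and over $\mathbb R$ differ by $N$.
\item For every $N$ and every prime $p$ there is a semigroup whose maximal Goto number is larger by $N$ in characteristic $p$ than in all other characteristics.
\end{enumerate}
\end{cor}

\begin{proof}
For (1) take each $X_i$ to be $0=0$ or $1=0$. For (2) take every $X_i$ to be $y^2+1=0$, and for (3) take every $X_i$ to be $p=0$.
\end{proof}

\section{Symmetric Semigroups and the Dependence on the Field}

A semigroup is {\em symmetric} if exactly one of $s$ and $f-s$ lies in $S$ for every integer $s$. This holds if and only if $k[[S]]$ is Gorenstein \citep{K}. The maximal Goto number still detects arbitrary systems in this case. No effort has been made to lower the constant $18$.

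\begin{thm}\label{sym}
From a system $X$ one can construct a symmetric semigroup $S$ with $\rho<18$ such that, for every field $k$, the ring $k[[S]]$ has $\mu\ge18$ if and only if $X$ has a solution in $k$.
\end{thm}

\begin{proof}
Take $P,E,K$ from Lemma \ref{gadget} with $N=1$, and let $\Lambda$ be their largest element. Choose positive numbers $e,\delta,b,u,w,c$ with
$$3e<b<u<w<b+\delta,\qquad u+\Lambda\delta<3.1e,\qquad3.4e<c<3.6e.$$
Consider the numbers
\begin{gather*}
w,\qquad b+r\delta\ \ (r\in E\cup\{0\}),\qquad u+p\delta\ \ (p\in P\cup\{0\}),\\
c-p\delta\ \ (p\in P),\qquad c_\kappa=c+u-b-\kappa\delta\ \ (\kappa\in K),\qquad c_*=c+u-3e.
\end{gather*}
They lie in $(3e,4e)$, and only $b$ and $u$ are less than $w$. If there are $n_0$ of them, choose $2n_0+5$ further numbers $z_i$ in $(5e,6e)$. Let $\Sigma$ be the monoid generated by $e$, the displayed numbers and the $z_i$. Put $f=c+17e$.

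We shall compare coefficients of $e,\delta,b,u,w,c,z_i$ in an expression of $f$ as an element of $\Sigma$, and in relations
\begin{equation}\label{rel}
s+s_0+s_1+\dots+s_j=c+(j+1)v,
\end{equation}
where $v,s,s_0,\dots,s_j$ are elements of $\Sigma$ below $10e$, and $s_1,\dots,s_j>v$. To justify this, first choose the parameters real and linearly independent over $\Q$. The positive differences between elements of $\Sigma$ below $11e$ are bounded away from zero, so $j$ is bounded. Now replace the parameters by nearly proportional integers, with $f$ odd. For a close enough approximation the inequalities persist, $j$ stays bounded, and none of the finitely many false relations becomes true.

No relation under consideration can express $c$ as an element of $\Sigma+\Z e+\Z w$. Indeed, exactly one generator involving $c$ would occur. The coefficient of $u$ forces it to be some $c-p\delta$ and excludes the generators $u+p\delta$. The coefficient of $b$ then excludes the generators $b+r\delta$, and the coefficient of $\delta$ gives a contradiction. In particular $f\notin\Sigma$. The standard construction
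$$S=\{s\in\Sigma\st s<f/2\}\cup\{s\in\Z\st s>f/2,\ f-s\notin\Sigma\}$$
now gives a symmetric semigroup with Frobenius number $f$. It is closed under addition because it is stable under adding $\Sigma$ and contains every integer above $f$. It agrees with $\Sigma$ below $10e$.

By symmetry $D_{18}=f-18M$. An element of $18M$ that is at most $f+e<22e$ is a sum of at least $18$ generators of $\Sigma$, at most one of which differs from $e$. So it lies in $17e+M$. Let $0\ne q\in m$ have leading term $x^v$. By \eqref{test}, $g(qR)<18$ if and only if some $y\in R$ with $v-e\le v(y)<v$ satisfies
\begin{equation}\label{perp}
[x^c](x^sy/q)=0\quad\text{for all }s\in M.
\end{equation}
Only $s<5e$ matter, and there are at most $2n_0+4$ such $s$. If $v\ge6e$, the $z_i$ and their translates by multiples of $e$ supply $2n_0+5$ elements of $S$ in $[v-e,v)$. Then \eqref{perp} has a solution.

Let $v<6e$. A contribution to \eqref{perp} comes from a relation \eqref{rel} with $s_0\in\supp(y)$ and $s_1,\dots,s_j\in\supp(q)$. All these exponents are at most $v+c<10e$. If $v\ne u$, we take $y=x^{s_0}$ with $s_0\in[v-e,v)$ chosen as follows, so that no relation exists.
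\begin{itemize}
\item If $v$ is congruent to $0$ or $w$ modulo $e$, take $s_0\in\Z e$. A relation would put $c$ in $\Sigma+\Z e+\Z w$.
\item For any other $v>w$, the generator $w$ does not occur in $v$. Take $s_0\in w+\Z e$ and compare coefficients of $w$.
\item If $v=b$, take $s_0=3e$. The coefficient of $u$ excludes $c_*$, and then the coefficient of $e$ is positive on the left and zero on the right.
\end{itemize}

Now let $v=u$ and $\eps=1+\sum_{p\in P}([x^{u+p\delta}]q)\,t^p$. Suppose $(\eps,0)$ does not obstruct $K$, and choose $\eta\in1+k^E$ with $[t^\kappa](\eta/\eps)=0$ for all $\kappa\in K$. We solve \eqref{perp} with
$$y=x^b\eta(x^\delta)+\sum_{p\in P}y_px^{c-p\delta},\qquad y_p\in k.$$
On the left of \eqref{rel} exactly one generator involves $c$. It is not $c_*$, since then $s_0=b+r\delta$ and the coefficient of $b$ would be positive. Hence $e$, $w$ and the $z_i$ do not occur. Adding the coefficients of $b$ and $u$ shows that exactly $j+1$ generators of the forms $b+r\delta$ and $u+p\delta$ occur. So each of the $j+2$ summands is a single generator. The coefficient of $b$ leaves two possibilities.

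The first is that $s=c_\kappa$, $s_0=b+r\delta$, and $s_1,\dots,s_j$ have the form $u+p\delta$. Here the left side of \eqref{perp} is $[t^\kappa](\eta/\eps)=0$. The second is that $s=u+p\delta$. For $p\in P$ the left side of \eqref{perp} is
$$\sum_{p'\in P}y_{p'}\,[t^{p'-p}]\eps^{-1}$$
plus a term independent of the $y_{p'}$. These equations are unitriangular and can be solved. Then \eqref{perp} holds for all $s\ne u$. It holds for $s=u$ as well, because $[x^c](q\cdot y/q)=[x^c]y=0$.

We have shown that $g(qR)\ge18$ requires $v=u$ and an obstruction. So it implies that $X$ has a solution, and it never happens for a monomial.

Conversely, if $X$ has a solution, let $(\eps,0)$ obstruct $K$ and put $q=x^u\eps(x^\delta)$. Suppose $y$ satisfies \eqref{perp}, with $v(y)\in S\cap[u-e,u)=\{3e,b\}$. The condition for $s=c_*$ gives $[x^{3e}]y=0$, so we may assume $[x^b]y=1$. Put $\eta=1+\sum_{r\in E}([x^{b+r\delta}]y)\,t^r$. The conditions for $s=c_\kappa$ say that $[t^\kappa](\eta/\eps)=0$ for all $\kappa\in K$, a contradiction. Hence $g(qR)\ge18$.
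\end{proof}

\begin{cor}
An algorithm that computes the maximal Goto number of $\Q[[S]]$ from the generators of $S$ exists if and only if Hilbert's tenth problem over $\Q$ is decidable. The same holds if $S$ is restricted to symmetric semigroups.
\end{cor}

\begin{proof}
Corollary \ref{dioph} and Theorem \ref{sym}.
\end{proof}

According to the recent preprints of \citet{O} and \citet{BB}, Hilbert's tenth problem over $\Q$ is undecidable, so no such algorithm exists. Nothing else in this paper depends on those preprints.

Theorem \ref{main} does not say which sets occur when $\tau<3N+5$, and Theorem \ref{sym} does not classify the sets that occur for symmetric semigroups. The following question also remains open.

\begin{ques}
Can the factor $2L$ in Theorem \ref{max} be replaced by an absolute constant in the lower bound for $\mu$?
\end{ques}

Such a constant would be at least $4/3$. Indeed, if no $X_i$ is solvable, the semigroup of Theorem \ref{main} with $\tau=3N+5$ has $\mu=3N+5$ and $f/e>4N+5$.

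\end{document}
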